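\documentclass[10pt,a4paper,notitlepage]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sB}{\mathscr{B}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{On the Invertibility of the Recursion for Zero Energy States\\in Supersymmetric Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The operators $H_k$ of the Hoppe--Lundholm recursion for the SU($N$) matrix models, so far assumed to be invertible, are shown to have bounded inverses below the grade $k=(d-1)N(N-1)$, and not at that grade. Below any fixed fraction of it their gap has the exact order $N^{7/3}$. In weighted spaces the recursion continues to the middle grade, where it reduces $H\Psi=0$ to one equation.
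\end{abstract}

\section{The model}

Let $d=2,3,5$ or $9$, $s_d=2(d-1)$, $N\ge2$ and $n=N^2-1$. Let $\g$ be the space of traceless hermitian $N\times N$ matrices, with scalar product $\tr XY$ and bracket $[X,Y]:=-i(XY-YX)$. In an orthonormal basis its structure constants obey $f_{ABC}f_{ABD}=2N\delta_{CD}$. For $q=(q_1,\dots,q_d)\in\g^d$ put
\[
F_{st}=[q_s,q_t],\qquad M_s=\ad q_s,\qquad \cM=\sum_s M_s^TM_s .
\]
With real symmetric $s_d\times s_d$ gamma matrices and $2\Lambda=s_dn$ hermitian fermions $\theta_a=\theta_{\alpha A}$, $\{\theta_a,\theta_b\}=2\delta_{ab}$, one has \cite{dhn,hl}
\begin{gather}
Q_\beta=\Big(-i\partial_{tA}\gamma^t_{\beta\alpha}+\sum_{s<t}F_{stA}\gamma^{st}_{\beta\alpha}\Big)\theta_{\alpha A},\nonumber\\
\{Q_\beta,Q_{\beta'}\}=2\delta_{\beta\beta'}H+4\gamma^t_{\beta\beta'}q_{tA}J_A,\label{algebra}
\end{gather}
where the $J_A$ generate gauge transformations and $H=H_B+H_F$, with
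\[
H_B=-\Delta+\sum_{s<t}|F_{st}|^2,\qquad H_F=\tfrac12W_{ab}\theta_a\theta_b,\qquad W=-i\sum_t\gamma^t\otimes M_t .
\]
The matrices $\gamma^t$ and $\gamma^{st}$ ($s<t$) are traceless, and orthonormal for the normalized Hilbert--Schmidt product. In particular, whether or not $\Psi$ is gauge invariant,
\begin{equation}\label{form}
h[\Psi]:=\frac1{s_d}\sum_\beta\|Q_\beta\Psi\|^2=\langle\Psi,H\Psi\rangle .
\end{equation}
Operators on $\g$ will also be regarded as acting on $\mathbb R^{s_d}\otimes\g$, with traces $\tr$ on the first space and $\Tr$ on the second. For example,
\begin{equation}\label{wsquare}
W^2=\cM-\sum_{s<t}\gamma^{st}\otimes\ad F_{st}.
\end{equation}

A zero energy state is an $L^2$ solution of $H\Psi=0$ in the sense of distributions. It is smooth by ellipticity. If $\chi_R(q)=\chi(q/R)$, where $\chi\in C_c^\infty$ is real and equals 1 near the origin, integration by parts gives
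\begin{equation}\label{cutoff}
h[\chi_R\Psi]=\big\||\nabla\chi_R|\Psi\big\|^2=O(R^{-2}).
\end{equation}
So $Q_\beta\Psi=0$ for all $\beta$, and gauge invariance need not be imposed.\footnote{By \eqref{algebra}, $q_{tA}J_A\Psi=0$. If zero energy states $\Psi_j$ form a basis of an irreducible representation $\varrho$ of the gauge group, the row $(\Psi_j(q))_j$ is therefore annihilated by all $\varrho(q_t)$. Generic $q_t$ generate $\g$, so $\varrho$ is trivial. Cp.\ \cite{mm} for the model without the constraint.}

Below, $C$ denotes positive constants depending only on $d$, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms. Inequalities for differential operators are meant as forms on $C_c^\infty$ (test functions).

\section{The recursion in the left-action representation}

Following Hoppe and Lundholm \cite{hl}, let the $\theta_a$ act by left multiplication on their own Clifford algebra $\mathscr P$, which is a sum of $2^\Lambda$ copies of the irreducible module. The ordered monomials $\theta_{a_1}\cdots\theta_{a_k}$ form an orthonormal basis, identifying $\mathscr P$ with the exterior algebra of $\mathbb C^{2\Lambda}$. In terms of creation and annihilation operators $\theta_a=c_a^*+c_a$, and the grade $k$ is the eigenvalue of $K=c_a^*c_a$. Let $P_k$ project onto grade $k$, and write $\psi_k=P_k\Psi$ and $P_{\le k}=P_k+P_{k-2}+\dots$. With
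\[
H^\circ=H_B+W_{ab}c_a^*c_b,\qquad H_-=\tfrac12W_{ab}c_ac_b,\qquad H_+=H_-^*,
\]
$H\Psi=0$ reads $H_+\psi_{k-2}+H^\circ\psi_k+H_-\psi_{k+2}=0$. Eliminating the components from below leads to the recursion of \cite{hl},
\begin{equation}\label{rec}
\psi_k=-H_k^{-1}H_-\psi_{k+2},\qquad H_k=H^\circ-H_+H_{k-2}^{-1}H_- ,
\end{equation}
where the last term is absent for $k=0,1$. (Only even $k$ appear in \cite{hl}; both parities are treated here.)

That $H_0=H_B$ is strictly positive, with compact inverse, is due to Simon and L\"uscher \cite{simon,luscher}. Invertibility of the higher $H_k$ is an assumption in \cite{hl}.\footnote{Cp.\ \cite{hoppe,bhl} for recursions in the irreducible representation. In \cite{bhl} the analogous assumption is checked for the asymptotic SU(2) problem. For $d=9$ a recent preprint \cite{openai} proves existence and uniqueness of the zero energy state for every $N$. It uses a mass deformation and an exterior Hardy-type estimate for gauge invariant states, with constants depending on $N$, rather than \eqref{rec}. For numerical work on the SU(2) state see \cite{msy,sz}.} With
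\[
k_*:=(d-1)N(N-1)=\Lambda-(d-1)(N-1),
\]
which is always even, the following will be proved for all four $d$ and all $N\ge2$.

\medskip\noindent
(i) \emph{For $k\le\Lambda-2$, $H_k^{-1}$ exists as a bounded map from $L^2(|q|^2dq)$ to $L^2(|q|^{-2}dq)$, and can be computed from the convergent series \eqref{series} in $H_B^{-1}$. Every zero energy state satisfies \eqref{rec} for these $k$, in the sense of \eqref{limit}. The zero energy problem reduces to the equation \eqref{middle} for $\psi_\Lambda$.}

\medskip\noindent
(ii) \emph{For $k<k_*$, $H_k$ is self-adjoint and has a bounded inverse on $L^2$, with}
\begin{equation}\label{gap}
\frac1C\Big(\frac{k_*-k}{N^2}\Big)^7N^{7/3}\ \le\ \inf\operatorname{spec}H_k\ \le\ CN^{7/3}.
\end{equation}
\emph{This inverse is compact if and only if $k<s_d(N-1)$.}

\medskip\noindent
(iii) \emph{For $k_*\le k\le\Lambda$ the form of $H_k$ has infimum zero on unit vectors, so that $H_k$ has no bounded inverse on $L^2$.}

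\medskip\noindent
The lower bound in \eqref{gap} comes from an inequality valid for \emph{every} normalized test function, whatever its grades, its gauge representation and the size of the matrices:
\begin{equation}\label{mean}
\big|\langle\Psi,K\Psi\rangle-\Lambda\big|\ \le\ (d-1)(N-1)+CN^2\Big(\frac{h[\Psi]}{N^{7/3}}\Big)^{1/7}.
\end{equation}
Its first term is optimal by the trial states of Section \ref{sec:trial}. The exponent $1/7$ is not claimed to be.

\section{Recursive solution up to the middle grade}

Because $\mathscr P$ is reducible, it carries a second set of hermitian Clifford generators, $\eta_a=i(c_a^*-c_a)$, anticommuting with all $\theta_b$. For a real matrix $Z$ put $\sigma(Z)=iZ_{ab}\theta_a\eta_b$. Then
\begin{equation}\label{sigma}
\sigma(1)=2(K-\Lambda),\qquad \|\sigma(Z)\|\le\|Z\|_1,
\end{equation}
the latter by singular value decomposition. Let $v$ be a real Lipschitz vector field on $\g^d$. Averaging the nonnegative squares of $Q_\beta+v_{sA}\gamma^s_{\beta\alpha}\eta_{\alpha A}$ over $\beta$ gives\footnote{Anticommutators of $Q_\beta$ with operators linear in $q$ and $\theta$ were used in \cite{ss,hh} to prove rotation invariance of zero energy states. With $\eta$ in place of $\theta$, no orbital term appears.}
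\begin{equation}\label{sos}
H+|v|^2\ \ge\ \frac1{s_d}\sigma(Z_v),\qquad
(Z_v)_{\alpha B,\alpha'A}=(\gamma^t\gamma^s)_{\alpha\alpha'}\,\partial_{tB}v_{sA}.
\end{equation}
For $v=-\kappa q/(|q|^2+\delta)$, with $\kappa,\delta>0$, one finds
\[
Z_v=\frac{\kappa\,(2\Pi-d)}{|q|^2+\delta},\qquad
\Pi=\frac{\sum_{s,t}\gamma^t\gamma^s\otimes q_tq_s^T}{|q|^2+\delta}\ge0,\qquad \Tr\Pi\le s_d .
\]
Put $\kappa_k=d(\Lambda-k)/s_d-1$, which is at least $1/(d-1)$ for $k\le\Lambda-2$. By \eqref{sigma} and \eqref{sos}, $H\ge(2\kappa\kappa_k-\kappa^2)/(|q|^2+\delta)$ on states of grades at most $k$. Taking $\kappa=\kappa_k$ and $\delta\to0$,
\begin{equation}\label{hardy}
H\ \ge\ \frac{\kappa_k^2}{|q|^2}\qquad\text{on grades at most }k,\quad k\le\Lambda-2 .
\end{equation}

For such $k$ let $\sE_k$ consist of all $\Psi=P_{\le k}\Psi\in H^1_{\rm loc}$ with $\Psi/|q|\in L^2$ and $h[\Psi]<\infty$, and let $\sE_k=0$ for $k<0$. Since $|\nabla\chi_R|\le C/|q|$, cutting off and mollifying shows that test functions are dense, so \eqref{hardy} holds on $\sE_k$. As $H_F$ is locally bounded, $h$ then controls the local $H^1$ norms. Hence $(\sE_k,h)$ is a Hilbert space. For $\phi$ of grade $k$ with $|q|\phi\in L^2$, the Riesz lemma gives a unique $U_k\phi\in\sE_k$ with
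\begin{equation}\label{riesz}
h(\Phi,U_k\phi)=\langle\Phi,\phi\rangle\qquad\text{for all }\Phi\in\sE_k .
\end{equation}
Between the weighted spaces of (i), $U_k$ has norm at most $\kappa_k^{-2}$.

To identify $P_kU_k$ with $H_k^{-1}$, let $\psi$ be a test function of grade $k\le\Lambda$. Then $\psi-U_{k-2}H_-\psi$ is $h$-orthogonal to $\sE_{k-2}$, so
\begin{equation}\label{schur}
h_k[\psi]:=\min_{\Phi\in\sE_{k-2}}h[\psi+\Phi]=\big\langle\psi,(H^\circ-H_+P_{k-2}U_{k-2}H_-)\psi\big\rangle .
\end{equation}
For $k\le\Lambda-2$, completing the test functions in $h_k$ gives $P_k\sE_k\cong\sE_k/\sE_{k-2}$. By \eqref{riesz}, $U_k\phi$ is $h$-orthogonal to $\sE_{k-2}$, and therefore $h_k(\psi,P_kU_k\phi)=\langle\psi,\phi\rangle$. By induction, $h_k$ is the form of the operator $H_k$ in \eqref{rec}, and $H_k^{-1}=P_kU_k$. If moreover $h\ge\lambda\|\cdot\|^2$ on $\sE_k$ with $\lambda>0$, then $h_k$ is closed in $L^2$, and $H_k$ is self-adjoint with $H_k\ge\lambda$.

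Only the scalar Green function $H_B^{-1}$ is needed to compute $U_k$. Let $\sB\subset\sE_k$ be the part of the form domain of $H_B$ with grades $k,k-2,\dots$, normed by the form of $H_B$. The reflection $q\to-q$ preserves grades and reverses $H_F$, so $\pm H_F\le H_B$ by \eqref{form}. Thus $T=H_B^{-1}P_{\le k}H_F$ is a self-adjoint contraction on $\sB$, and $h=\langle\cdot,(1+T)\,\cdot\rangle_\sB$. By \eqref{hardy} and the reflection, $\pm1$ are not eigenvalues of $T$.

If $(1+|q|)\phi\in L^2$, then $\Phi\mapsto\langle\Phi,H_B^{-1}\phi\rangle_\sB=\langle\Phi,\phi\rangle$ is $h$-bounded, so $H_B^{-1}\phi=(1+T)^{1/2}u$ for some $u\in\sB$. The partial sums $u_J=\sum_{j<J}(-T)^jH_B^{-1}\phi$ satisfy
\[
h(\Phi,U_k\phi-u_J)=\big\langle(1+T)^{1/2}\Phi,(-T)^Ju\big\rangle_\sB ,\qquad\Phi\in\sB .
\]
Hence $h[U_k\phi-u_J]\le\|T^Ju\|_\sB^2\to0$, that is,
\begin{equation}\label{series}
U_k\phi=\sum_{j\ge0}\big(-H_B^{-1}P_{\le k}H_F\big)^jH_B^{-1}\phi\qquad\text{in }\sE_k .
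\end{equation}

Now let $\Psi$ be a zero energy state. The element $P_{\le k}\chi_R\Psi+U_kH_-\chi_R\psi_{k+2}$ of $\sE_k$ has the same $h$-product with every $\Phi\in\sE_k$ as $\chi_R\Psi$ has. Its energy is therefore $O(R^{-2})$ by \eqref{cutoff}, and \eqref{hardy} gives
\begin{equation}\label{limit}
P_{\le k}\Psi=-\lim_{R\to\infty}U_kH_-\chi_R\psi_{k+2}\qquad\text{in }L^2(|q|^{-2}dq).
\end{equation}
The grade $k$ part of \eqref{limit} is \eqref{rec}. For $k<k_*$, \eqref{mean} will show that the limit also holds in $L^2$.

The upper grades follow by duality. The involution $\Gamma=i^\Lambda\theta_1\cdots\theta_{2\Lambda}$ commutes with $H$ and exchanges the grades $k$ and $2\Lambda-k$. The unitary $\eta_1$ commutes with $H$ and exchanges even and odd grades. So it suffices to find the zero energy states with $\Gamma\Psi=\pm\Psi$ whose grades have the parity of $\Lambda$. For these,
\begin{equation}\label{reconstruct}
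\Psi=\psi_\Lambda+(1\pm\Gamma)\Phi,\qquad \Phi=-\lim_{R\to\infty}U_{\Lambda-2}H_-\chi_R\psi_\Lambda ,
\end{equation}
and the equation of grade $\Lambda$ becomes
\begin{equation}\label{middle}
H^\circ\psi_\Lambda=(1\pm\Gamma)\,H_+\lim_{R\to\infty}H_{\Lambda-2}^{-1}H_-\chi_R\psi_\Lambda .
\end{equation}
Conversely, let $\psi_\Lambda=\pm\Gamma\psi_\Lambda\in L^2$ solve \eqref{middle}, and suppose that the limit $\Phi$ in \eqref{reconstruct} exists and lies in $L^2$. Then $H\Psi=0$ holds below the middle grade by \eqref{riesz}, at it by \eqref{middle}, and above it by duality. This proves (i).

\section{The bosonic zero-point energy}

The proof of \eqref{mean} needs a lower bound on $H_B$ that loses nothing at leading order in any flat direction. With $m=(4s_dN)^{1/3}$ and $\ell=(\cM+m^2)^{1/2}$, it is\footnote{The oscillator argument of \cite{simon,luscher} gives $H_B\ge(d-1)\tr|M_s|$ for each single $s$. In \eqref{zero} all directions enter at once, with the same coefficient.}
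\begin{equation}\label{zero}
H_B\ \ge\ (d-1)\tr\ell-CN^{7/3}.
\end{equation}
Three estimates involving the function $S=\sum_{s<t}|\ell^{-1}F_{st}|^2$ lead to it.

First, put $z_{st}=\ell^{-2}F_{st}$ and $g_{st}=m^2z_{st}$, and average the squares of $Q_\beta-\sum_{s<t}g_{stA}\gamma^{st}_{\beta\alpha}\theta_{\alpha A}$. The terms containing $g\,\partial$ cancel, because $\gamma^u$ is orthogonal to $\gamma^{st}$. What remains is $H-2\langle F,g\rangle+|g|^2$ and a fermion bilinear which is linear in the Jacobian $Dg$. A rank one matrix of norm one in place of $Dg$ gives a bilinear of norm at most one, by Cauchy--Schwarz in $\beta$ and the orthonormality of the gamma matrices. Since $|g|^2\le m^2S=\langle F,g\rangle$, singular value decomposition gives
\[
H\ge m^2S-\|Dg\|_1 .
\]
The derivative of $g_{st}$ in the direction $a\in\g^d$ is
\[
m^2\ell^{-2}\Big(M_sa_t-M_ta_s+\sum_u[a_u,M_uz_{st}]+\sum_uM_u[a_u,z_{st}]\Big).
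\]
Here $\|m^2\ell^{-2}\|\le1$ and $\|m^2\ell^{-2}M_u\|\le m$. Also $|M_uz|$ and $m|z|$ are at most $|\ell z|$, and $\|\ad z\|_2^2=2N|z|^2$. Hence
\[
\|Dg\|_1\le\sqrt{dn}\,\|Dg\|_2\le CN\big(mN+\sqrt{NS}\,\big)\le\tfrac12m^2S+CN^{7/3},
\]
and so
\begin{equation}\label{step1}
H\ \ge\ \tfrac12m^2S-CN^{7/3}.
\end{equation}

Second, the fermions can be removed from \eqref{step1} by the continuous form of IMS localization. The lowest eigenvalue of $H_F(q)$ is $-E(q)$, where $E(q)=\frac12\|W(q)\|_1=\|H_F(q)\|$ is convex in $q$. Let $\varphi^2$ be the centred Gaussian probability density on $\g^d$ with variance $N^{-1/3}$ in each coordinate. Since $\|W(a)\|_2^2=2Ns_d|a|^2$,
\[
\int|\nabla\varphi|^2=\tfrac14dnN^{1/3},\qquad \int E\varphi^2\le CN^{7/3}.
\]
For $q'\in\g^d$ let $\xi$ be a normalized ground state of $H_F(q')$. As $H_F$ is linear in $q$,
\[
\langle\xi,H_F(q)\xi\rangle\le-E(q')+E(q'-q).
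\]
Apply \eqref{step1} to $u(q)\varphi(q'-q)\xi$, with $u$ a scalar test function, insert this bound and integrate over $q'$. The mixed kinetic term vanishes, as $\int\varphi\nabla\varphi=0$. By Jensen's inequality the average of $E(q')$ is at least $E(q)$. The result is the scalar inequality
\begin{equation}\label{step2}
H_B\ \ge\ E+\tfrac12m^2S-CN^{7/3}.
\end{equation}

Third, $E$ has to be compared with $\frac12\Tr\ell=(d-1)\tr\ell$. For $\tau>0$ let $r=(\ell^2+\tau^2)^{-1}$ and $Z=r^{1/2}(W^2-\cM)r^{1/2}$. Then $\Tr Zr=0$ by \eqref{wsquare}, and
\[
1+Z=r^{1/2}(W^2+m^2+\tau^2)r^{1/2}\ge\tau^2r .
\]
From $(1+Z)^{-1}=1-Z+Z^2(1+Z)^{-1}$ one therefore gets
\[
\tau^2\Tr\big((W^2+m^2+\tau^2)^{-1}-r\big)=\Tr\big(Z^2(1+Z)^{-1}\tau^2r\big)\le\Tr Z^2 .
\]
Integrate over $\tau$, using $\sqrt x=\frac2\pi\int_0^\infty\big(1-\frac{\tau^2}{x+\tau^2}\big)d\tau$. In an orthonormal eigenbasis $e_i$ of $\ell$, with eigenvalues $\ell_i\ge m$, this gives
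\begin{equation}\label{deficit}
\Tr\ell-\Tr\sqrt{W^2+m^2}\ \le\ s_d\sum_{s<t}\sum_{i,j}\frac{\langle F_{st},[e_i,e_j]\rangle^2}{\ell_i\ell_j(\ell_i+\ell_j)} .
\end{equation}
The denominators are at least $m(\ell_i^2+\ell_j^2)$. The bracket, as a map $b:\g\otimes\g\to\g$, has norm $\sqrt{2N}$ and satisfies $M_sb=b(M_s\otimes1+1\otimes M_s)$. Thus $b^T\ell^2b\le4N\Sigma$, where $\Sigma=\ell^2\otimes1+1\otimes\ell^2$. Transposing $\ell b\Sigma^{-1/2}$, one obtains
\[
\sum_{i,j}\frac{\langle F_{st},[e_i,e_j]\rangle^2}{\ell_i^2+\ell_j^2}=|\Sigma^{-1/2}b^TF_{st}|^2\le4N|\ell^{-1}F_{st}|^2 .
\]
So the right hand side of \eqref{deficit} is at most $4s_dNS/m=m^2S$, and
\[
\tfrac12\Tr\ell\ \le\ E+\Lambda m+\tfrac12m^2S .
\]
Together with \eqref{step2}, this proves \eqref{zero}.

\section{The mean grade in a diagonalizing basis}

By \eqref{sigma}, $K-\Lambda$ measures the correlation between $\theta$ and $\eta$. For heavy fermion modes this correlation will be bounded by \eqref{zero}, and for light ones by \eqref{sos}.

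To a unit vector $\xi\in\mathscr P$ associate the real matrices
\[
\Theta_{ab}=\tfrac i2\langle\xi,(\theta_a\theta_b-\theta_b\theta_a)\xi\rangle,\qquad Y_{ab}=\langle\xi,i\theta_a\eta_b\xi\rangle .
\]
For real vectors $u,v,v'$, the number $u^T(\Theta v+Yv')$ is the expectation of $\frac i2$ times the commutator of $u\cdot\theta$ and $v\cdot\theta+v'\cdot\eta$. These operators have norms $|u|$ and $(|v|^2+|v'|^2)^{1/2}$, so
\[
\Theta\Theta^T+YY^T\le1 .
\]
With the real matrix $w=iW$ one has $\langle\xi,H_F\xi\rangle=-\frac12\Tr w^T\Theta$, and by \eqref{wsquare}
\[
2\Tr w^T\Theta\le\Tr\ell^{-1}W^2+\Tr\ell\,\Theta\Theta^T\le2\Tr\ell-\Tr\ell\,YY^T .
\]
Let $\Psi$ be a normalized test function. Take $\xi=\Psi(q)/|\Psi(q)|$, and write $\mathbb E$ for the average over $|\Psi(q)|^2dq$. The last inequality and \eqref{zero} give
\begin{equation}\label{pure}
\mathbb E\Tr\ell\,YY^T\ \le\ 4h[\Psi]+CN^{7/3},
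\end{equation}
while $\langle\Psi,K\Psi\rangle-\Lambda=\frac12\mathbb E\Tr Y$.

To separate light from heavy modes, fix $\epsilon>0$ and put $\rho_j=\epsilon\big(\frac{N+1}2-j\big)$. Let $\mathcal C\subset\g$ consist of the matrices whose $p$ largest eigenvalues sum to at most $\rho_1+\dots+\rho_p$, for every $p$. This set is compact, convex and invariant under conjugation. Its nearest-point map $\nu:\g\to\mathcal C$ is therefore equivariant, 1-Lipschitz and the gradient of a convex function. So almost everywhere $D\nu$ exists and is symmetric, with $0\le D\nu\le1$. Also $|\nu|\le\frac12\epsilon N^{3/2}$. Taking $v=(0,\dots,0,\tau\nu(q_d))$ in \eqref{sos} and optimizing over $\tau\in\mathbb R$,
\begin{equation}\label{light}
\big|\mathbb E\Tr(D\nu\,Y)\big|\le s_d\,\epsilon N^{3/2}\,h[\Psi]^{1/2}.
\end{equation}

It remains to treat $1-D\nu$. Diagonalize $X=q_d$, whose eigenvalues $x_1>\dots>x_N$ are distinct almost everywhere. By equivariance $\nu(X)=\operatorname{diag}(\nu_1,\dots,\nu_N)$, and $D\nu$ maps $[X',X]$ to $[X',\nu(X)]$ for every $X'\in\g$. Put $y_j=x_j-\nu_j$, and for $i<j$ let $\Pi_{ij}$ project onto the real plane of matrices supported in the entries $ij$ and $ji$. Then
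\begin{equation}\label{split}
1-D\nu=Z_0+\sum_{i<j}\frac{y_i-y_j}{x_i-x_j}\,\Pi_{ij},
\end{equation}
where $Z_0$ is a contraction on the diagonal matrices. The quotients lie in $[0,1]$, so both $\nu_j$ and $y_j$ are nonincreasing in $j$.

Only well separated eigenvalues contribute to the sum:
\begin{equation}\label{separated}
i<j,\ \ y_i\ne y_j\quad\Longrightarrow\quad x_i-x_j\ge\tfrac\epsilon2(j-i).
\end{equation}
Indeed, as $\nu(X)$ is the nearest point and $\operatorname{diag}(\rho_j)\in\mathcal C$,
\[
0\ge\sum_jy_j(\rho_j-\nu_j)=\sum_{p<N}(y_p-y_{p+1})\sum_{j\le p}(\rho_j-\nu_j).
\]
All terms on the right are nonnegative, so they all vanish. If $y_i\ne y_j$, choose $i\le p<j$ with $y_p>y_{p+1}$. The $p$-th partial sums of $\nu$ and $\rho$ then agree. Subtracting the constraints for $i-1$ and for $j$ gives
\[
\nu_i+\dots+\nu_p\ge\rho_i+\dots+\rho_p,\qquad \nu_{p+1}+\dots+\nu_j\le\rho_{p+1}+\dots+\rho_j .
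\]
Thus $\nu_i\ge\frac12(\rho_i+\rho_p)$ and $\nu_j\le\frac12(\rho_{p+1}+\rho_j)$. Since $x_i-x_j\ge\nu_i-\nu_j$, \eqref{separated} follows.

Now $\|Y\|\le1$, so $|\Tr Z_0Y|\le s_d(N-1)$ and $t_{ij}:=|\Tr\Pi_{ij}Y|/(2s_d)\le1$. The square root is operator monotone, so $\ell\ge|M_d|=\sum_{i<j}(x_i-x_j)\Pi_{ij}$. By Cauchy--Schwarz,
\[
\sum_{i<j}(x_i-x_j)\,t_{ij}^2\le\Tr\ell\,YY^T .
\]
For $0\le t\le1$ and $\lambda>0$ one has $t\le\lambda t^2+\min(1,\lambda^{-1})\le\lambda t^2+\lambda^{-2/3}$. Taking $\lambda=\mu(x_i-x_j)$, with $\mu>0$, and using \eqref{separated},
\[
\sum_{i<j,\ y_i\ne y_j}t_{ij}\le\mu\Tr\ell\,YY^T+CN^{4/3}(\mu\epsilon)^{-2/3}.
\]
Combined with \eqref{pure}, \eqref{light} and \eqref{split}, this yields
\begin{multline*}
\big|\langle\Psi,K\Psi\rangle-\Lambda\big|\le(d-1)(N-1)\\
+C\Big(\epsilon N^{3/2}h[\Psi]^{1/2}+\mu\big(h[\Psi]+N^{7/3}\big)+N^{4/3}(\mu\epsilon)^{-2/3}\Big).
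\end{multline*}
If $h[\Psi]\le\vartheta N^{7/3}$ with $0<\vartheta\le1$, choose $\epsilon=\vartheta^{-5/14}N^{-2/3}$ and $\mu=\vartheta^{1/7}N^{-1/3}$. Each of the three terms in the bracket is then at most $2\vartheta^{1/7}N^2$. For $h[\Psi]>N^{7/3}$ the bound $|K-\Lambda|\le\Lambda$ suffices. This proves \eqref{mean}.

For $\Psi$ of grades at most $k<k_*$, \eqref{mean} says that $k_*-k\le CN^2(h[\Psi]/N^{7/3})^{1/7}$. By the discussion following \eqref{schur}, $H_k$ is therefore self-adjoint and obeys the lower bound in \eqref{gap}. For the upper bound use $h_k\le h$ and the state $\varphi\xi$, with $\xi$ a constant unit vector of grade $k$. In this state $H_F$ has expectation zero, and $H_B$ has expectation $\big(\frac d4+d(d-1)\big)nN^{1/3}$.

If $k<s_d(N-1)$, \eqref{pure} also gives compactness. Some $q_s$ has a gap of at least $|q|/\sqrt{dN^3}$ between two consecutive eigenvalues. Hence $\ell\ge|M_s|\ge|q|\,\Pi/\sqrt{dN^3}$ for a projection $\Pi$ with $\Tr\Pi\ge2s_d(N-1)$. On grades at most $k$ one has $|\Tr Y|\ge2(\Lambda-k)$ pointwise, so
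\[
|\Tr\Pi Y|\ge\Tr\Pi-2k\ge2,\qquad \Tr\Pi\,YY^T\ge2/\Lambda .
\]
By \eqref{pure}, $\int|q||\Psi|^2$ is then bounded on bounded subsets of $\sE_k$. By Rellich's theorem $\sE_k$ embeds compactly in $L^2$, so $H_k^{-1}$ is compact.

\section{Limits of the recursion}\label{sec:trial}

Both thresholds are reached by trial states in the flat directions, of the kind introduced in \cite{dln}, which can be chosen here to have a single grade. In this section $N$ is fixed.

Let $k_*\le k\le\Lambda$, and let $X$ range over a small closed ball of matrices with distinct eigenvalues. The negative spectral subspace of $-i\gamma^d\otimes\ad X$ has dimension $k_*$. Let $\xi(X)$ be the exterior product of an orthonormal basis of this subspace and $k-k_*$ real orthonormal vectors in $\mathbb R^{s_d}\otimes\ker\ad X$, all chosen smoothly in $X$.

The expectation of $H_F$ in $\xi$ is the trace of $W$ compressed to the span of these $k$ vectors. The real vectors contribute nothing, as $W$ is antisymmetric. On the negative subspace the terms with $s<d$ have trace zero, because that subspace is invariant under $\gamma^d$, which anticommutes with $\gamma^s$. Hence, at $q_d=RX$,
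\begin{equation}\label{fermi}
\langle\xi,H_F\xi\rangle=-(d-1)\tr|M_d| .
\end{equation}
Let $P^0$ project onto $\ker M_d$, put $\omega=|M_d|+R^{-1/2}P^0$, and take a normalized test function $\phi$ supported in the ball. Define
\[
u_\omega=\prod_{s<d}\det(\omega/\pi)^{1/4}e^{-\frac12\langle q_s,\omega q_s\rangle},\qquad
\Psi_R=R^{-n/2}\phi(q_d/R)\,\xi(q_d/R)\,u_\omega .
\]
At fixed $q_d$, the operator $\sum_{s<d}(-\Delta_s+|M_dq_s|^2)$ has expectation $(d-1)\tr|M_d|+O(R^{-1/2})$, which cancels \eqref{fermi}. Derivatives of $\phi$ and $\xi$ contribute $O(R^{-2})$. In an eigenbasis $e_i$ of $\omega$, each remaining potential term and each $\|\partial u_\omega\|^2$, with $\partial=\partial_{dA}$, equal
\[
\sum_{i,j}\frac{|[e_i,e_j]|^2}{4\omega_i\omega_j}\qquad\text{and}\qquad\frac{d-1}8\sum_{i,j}\frac{(\partial\omega)_{ij}^2}{\omega_i\omega_j},
\]
respectively. The numerators are bounded. They vanish if $e_i$ and $e_j$ both lie in $\ker M_d$, since this kernel is abelian and $P^0(\partial\omega)P^0=0$. In all other cases $(\omega_i\omega_j)^{-1}=O(R^{-1/2})$.

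So $\Psi_R$ is a unit vector of grade $k$ with $h[\Psi_R]=O(R^{-1/2})$. Cutting off its Gaussian tails and using $0\le h_k\le h$ proves (iii). The same states show that neither the first term in \eqref{mean} nor the coefficient $d-1$ in \eqref{zero} can be improved.

For $s_d(N-1)\le k<k_*$ take instead $X=\operatorname{diag}(1,\dots,1,1-N)$. The negative subspace now has dimension $s_d(N-1)$, and a constant $\xi$ of grade $k$ is obtained by adding vectors from the kernel as before. Consider $\phi(q_d-RX)\,u_\omega\,\xi$, with $\phi$ an even normalized test function, and with $\omega$ equal to $1$ on $\ker\ad X$ and to $R|\ad X|$ on its complement. Terms of $H$ that are linear in $q_d-RX$, or in $q_s$ with $s<d$, have expectation zero. The terms of order $R$ cancel as above, and all others stay bounded. These unit vectors thus have bounded energy and tend weakly to zero, so $H_k^{-1}$ is not compact. This completes (ii).

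Finally, no choice of function spaces lets \eqref{rec} run to the top grade in general. Let $d=9$ and $N=2$, so that $2\Lambda=48$. By the main theorem of \cite{openai}, which is used only here, there is a nonzero Spin(9)-invariant zero energy state $\Omega$ with values in the irreducible module
\[
\mathcal F=(\mathbf{44}\oplus\mathbf{84}\oplus\mathbf{128})^{\otimes3}.
\]
Each $q$ consists of three vectors in $\mathbb R^9$, so $\Omega(q)$ is fixed by a conjugate of Spin(6). By the branching rules for orthogonal groups, it has components only in representations of highest weight $(l_1,l_2,l_3,0)$. But $\mathbf{44}\otimes\mathbf{84}$ contains $(2,1,1,1)$, so $\mathcal F$ contains $(4,1,1,1)$. A vector $\zeta\ne0$ in the latter is orthogonal to every $\Omega(q)$.

Under $\mathscr P\cong\operatorname{End}\mathcal F$, $\Psi=\Omega\zeta^*$ is a nonzero zero energy state. The central element $-1$ of Spin(9) acts as $\pm\Gamma$ and fixes both $\Omega(q)$ and $\zeta$. Hence $\Psi$ is even, and $\psi_{48}$ is proportional to $\langle\zeta,\Gamma\Omega\rangle=0$. If \eqref{rec} held for all even $k\le46$, it would force $\Psi=0$. The grade beyond the middle at which injectivity first fails is left open, and it is not needed for \eqref{reconstruct} and \eqref{middle}.

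\begin{thebibliography}{99}
\bibitem{dhn} B. de Wit, J. Hoppe, H. Nicolai, \textit{On the quantum mechanics of supermembranes,} Nucl. Phys. B 305 (1988) 545.
\bibitem{hl} J. Hoppe, D. Lundholm, \textit{On the construction of zero energy states in supersymmetric matrix models IV,} arXiv:0706.0353.
\bibitem{mm} J. Maldacena, A. Milekhin, \textit{To gauge or not to gauge?,} JHEP 04 (2018) 084.
\bibitem{simon} B. Simon, \textit{Some quantum operators with discrete spectrum but classically continuous spectrum,} Ann. Phys. 146 (1983) 209.
\bibitem{luscher} M. L\"uscher, \textit{Some analytic results concerning the mass spectrum of Yang--Mills gauge theories on a torus,} Nucl. Phys. B 219 (1983) 233.
\bibitem{hoppe} J. Hoppe, \textit{On the construction of zero energy states in supersymmetric matrix models I, II, III,} hep-th/9709132, 9709217, 9711033.
\bibitem{bhl} V. Bach, J. Hoppe, D. Lundholm, \textit{Dynamical symmetries in supersymmetric matrix models,} Doc. Math. 13 (2008) 103.
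\bibitem{openai} OpenAI, \textit{The unique threshold bound state of the SU($N$) BFSS model,} preprint, 24 September 2026, github.com/openai/math.
\bibitem{msy} A. Michel, J. Scheinpflug, X. Yin, \textit{99.9...\% of the SU(2) BFSS ground state,} arXiv:2611.09837.
\bibitem{sz} S. Sanjurjo, T. Zikopoulos, \textit{Bound states of two D0-branes and the three-graviton coupling,} arXiv:2611.17325.
\bibitem{ss} S. Sethi, M. Stern, \textit{Invariance theorems for supersymmetric Yang--Mills theories,} Adv. Theor. Math. Phys. 4 (2000) 487.
\bibitem{hh} D. Hasler, J. Hoppe, \textit{Zero energy states of reduced super Yang--Mills theories in $d+1=4,6$ and $10$ dimensions are necessarily Spin($d$) invariant,} hep-th/0211226.
\bibitem{dln} B. de Wit, M. L\"uscher, H. Nicolai, \textit{The supermembrane is unstable,} Nucl. Phys. B 320 (1989) 135.
\end{thebibliography}
\end{document}
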